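\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{theoremp}{Theorem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}

\title{Short proofs for three cases of Dol'nikov's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Colour finitely many translates of a planar compact convex set $K$ with three
colours, so that translates of different colours always meet. Dol'nikov asked
whether three points must suffice to pierce some colour class.
Jer\'onimo-Castro, Magazinov and Sober\'on proved this for centrally symmetric
sets and for triangles, and obtained a stronger conclusion for Euclidean disks.

We give short proofs of these three theorems. The only result quoted in the
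proofs is the colourful Helly theorem. For triangles the new argument also
gives the stronger conclusion, which confirms a conjecture of the same authors
in that case.
\end{abstract}

\section{Introduction}

By Helly's theorem \cite{Helly}, finitely many convex sets in the plane have a
common point as soon as every three of them do. Under weaker hypotheses one
looks for a few points that together meet all the sets. The least number of
points needed for a family $\F$ is its \emph{piercing number} $\pi(\F)$.
Pairwise intersection gives no bound on $\pi(\F)$ for general convex sets, but
it does for translates.

\begin{theoremp}[Karasev, 2000 \cite{Karasev}]
Any family of pairwise intersecting translates of a planar compact convex set
has piercing number at most $3$.
\end{theoremp}

Helly's theorem can also be extended by colouring the sets.

\begin{theoremp}[Colourful Helly theorem; Lov\'asz, see \cite{Barany}]
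Suppose that $\F_1,\ldots,\F_{n+1}$ are non-empty finite families of convex
sets in $\R^n$, and that $C_1\cap\cdots\cap C_{n+1}\neq\varnothing$ for every
choice of $C_i\in\F_i$. Then the members of some $\F_m$ have a common point.
\end{theoremp}

Call families $\F_1,\ldots,\F_k$ \emph{cross-intersecting} if each member of
$\F_i$ meets each member of $\F_j$ whenever $i\neq j$. In 2011 Dol'nikov
\cite[Problem 8]{Dol} proposed a colourful form of Karasev's theorem.

\begin{conjecture}[Dol'nikov's problem]\label{conj}
Among any three cross-intersecting non-empty finite families of translates of
a planar compact convex set, there is one with piercing number at most $3$.
\end{conjecture}

Jer\'onimo-Castro, Magazinov and Sober\'on \cite{JMS} settled three cases. Our
aim is to give simpler proofs of their main theorems, in the following form.

\begin{theorem}\label{symmetric}
If $\F_1,\F_2,\F_3$ are cross-intersecting non-empty finite families of
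translates of a centrally symmetric compact convex set $K\subset\R^2$, then
$\pi(\F_m)\le 3$ for some $m$.
\end{theorem}

\begin{theorem}\label{triangles}
If $k\ge2$ and $\F_1,\ldots,\F_k$ are cross-intersecting finite families of
translates of a closed triangle $T$, then $\pi(\bigcup_{i\neq m}\F_i)\le3$ for
some $m$.
\end{theorem}

\begin{theorem}\label{disks}
If $k\ge2$ and $\F_1,\ldots,\F_k$ are cross-intersecting finite families of
Euclidean disks of diameter $1$, then $\pi(\bigcup_{i\neq m}\F_i)\le3$ for some
$m$.
\end{theorem}

Theorems \ref{symmetric} and \ref{disks} are as in \cite{JMS}. Theorem
\ref{triangles} is stronger than its counterpart there, which takes three
families and pierces one of them. It is conjectured in \cite{JMS} that this
stronger conclusion holds for every $K$, and we have not found the case of
triangles in the literature.

Gomez-Navarro and Rold\'an-Pensado \cite{GR} later proved Conjecture
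\ref{conj}, already for two families, for bodies of constant width and bodies
close to a disk. Mart\'inez-Sandoval and Rold\'an-Pensado \cite{MR} obtained
the stronger conclusion for every $K$ with four points in place of three. To
our knowledge Conjecture \ref{conj} is still open, and we do not settle it. Nor
do we revisit the additional result of \cite{JMS} on four families, which is
derived there from an argument of Karasev.

Our proof of Theorem \ref{symmetric} keeps two earlier ideas. The first proof
in \cite{JMS} uses the colourful Helly theorem to place one colour in a Jung
ball. It then quotes a theorem of Gr\"unbaum \cite{Grunbaum}, who covers that
ball by three balls built on suitably constructed chords. We observe that the
coloured points supply the chords themselves: they are the sides of the rainbow
triangle with the largest enclosing ball. The Jung constant and Gr\"unbaum's
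theorem are then replaced by a short computation with the triangle inequality.

Theorems \ref{triangles} and \ref{disks} both come from one remark: after the
widest colour is deleted, what remains is narrow in some direction. For
triangles we then write down the three translates by a formula. This replaces
the case analysis and the continuous motion of triangles used in \cite{JMS}.
For disks, the remaining points lie in a regular hexagon or in a thin
rectangle.

Section \ref{sec:restate} passes from piercing to covering and makes this
remark precise. Sections \ref{sec:symmetric}, \ref{sec:disks} and
\ref{sec:triangles} treat symmetric sets, disks and triangles, and can be read
independently of each other.

\section{Restatement of the problem}\label{sec:restate}

We use the standard dictionary, as in \cite{JMS}. Write
$\F_i=\{K+x:x\in X_i\}$. The sets $K+x$ and $K+y$ meet exactly when
$x-y\in K-K$, and $p\in K+x$ exactly when $x\in p-K$. So the hypothesis is
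\[
X_i-X_j\subset K-K\qquad(i\neq j),
\]
and piercing with three points means covering the corresponding translation
vectors with three translates of $-K$. In Theorems \ref{triangles} and
\ref{disks} we may discard empty families, and there is nothing to prove if
fewer than two families remain.

For a linear functional $f$ and a non-empty compact set $Y$, let
$w_f(Y)=\max_Y f-\min_Y f$ be the \emph{width} of $Y$. The next lemma combines
the comparison of widths and the choice of a largest diameter, both of which
appear in \cite{JMS}.

\begin{lemma}\label{narrow}
Let $X_1,\ldots,X_k\subset\R^2$ be non-empty compact sets, $k\ge2$, and let
$\Phi$ be a non-empty compact set of linear functionals. Suppose that
$|f(x)-f(y)|\le1$ for all $f\in\Phi$, $x\in X_i$ and $y\in X_j$ with $i\ne j$.
Then there are an index $m$, a number $d\in[1,2]$ and a functional $g\in\Phi$
such that $Y=\bigcup_{i\neq m}X_i$ satisfies
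\[
w_g(Y)\le 2-d\qquad\text{and}\qquad w_f(Y)\le d\quad\text{for all }f\in\Phi.
\]
\end{lemma}

\begin{proof}
Choose $m$ and $g$ to maximise $w_g(X_m)$, and put $d=\max\{1,w_g(X_m)\}$. The
values of any $f\in\Phi$ at two points of $Y$ differ by at most $d$, whether or
not the points belong to the same $X_i$. If $d=1$ we are done. Otherwise take
$x,x'\in X_m$ with $g(x)-g(x')=d$. Every $y\in Y$ satisfies
$g(x)-1\le g(y)\le g(x')+1$, so $0\le w_g(Y)\le 2-d$.
\end{proof}

\section{Proof of Theorem \ref{symmetric}}\label{sec:symmetric}

If $K$ is a point or a segment, all the translates lie on one line and the
colourful Helly theorem with $n=1$ applies. Otherwise, centre $K$ at the origin
and let $\|\cdot\|$ be the norm with unit ball $K$. Points in different sets
$X_i$ are at distance at most $2$, and we have to cover some $X_m$ with three
unit balls.

The smaller cap cut from a ball by a chord lies in the ball that has the chord
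as a diameter. This fact also underlies Gr\"unbaum's covering. Here is a direct
proof.

\begin{lemma}\label{cap}
Let $\|b\|=\|c\|=r$, and let $x=\beta b+\gamma c$ with $\beta,\gamma\ge0$ and
$\beta+\gamma\ge1$. If $\|x\|\le r$, then
$\|x-\frac{b+c}{2}\|\le\frac12\|b-c\|$.
\end{lemma}

\begin{proof}
Assume $\beta\ge\gamma$, and put $\sigma=\beta+\gamma$ and $\delta=\|b-c\|$.
From $\sigma b=x+\gamma(b-c)$ we get $(\sigma-1)r\le\gamma\delta$. Hence
\[
\sigma\Bigl\|x-\frac{b+c}{2}\Bigr\|
=\Bigl\|(\sigma-1)x+\frac{\beta-\gamma}{2}(b-c)\Bigr\|
\le\gamma\delta+\frac{\beta-\gamma}{2}\,\delta=\frac{\sigma\delta}{2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{symmetric}]
A \emph{rainbow triple} consists of one point from each $X_i$, and its
\emph{radius} is the least radius of a ball containing it. Let $a,b,c$ be a
rainbow triple of largest radius $r$. The balls of radius $r$ centred at the
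points of any rainbow triple have a common point. By the colourful Helly
theorem, some $X_m$ therefore lies in a ball of radius $r$. It remains to cover
$rK$ with three unit balls. We may assume that $r>1$, and we place the origin
so that $a,b,c\in rK$.

Let $a',b',c'$ be the midpoints of the sides of the triangle $abc$ opposite to
$a,b,c$. We show that the unit balls centred at $a',b',c'$ cover $rK$. The
sides have length at most $2$, so $a'+K$ contains $b,c,b',c'$, and hence the
trapezoid they span. The three trapezoids obtained in this way cover the
triangle $abc$.

Next, $\|a\|=\|b\|=\|c\|=r$. Indeed, suppose that $\|a\|<r$. For small
$\varepsilon>0$, the point $\varepsilon a'$ is at distance less than $r$ from
$a$, and at distance at most $(1-\varepsilon)r+\varepsilon<r$ from $b$ and $c$.
This contradicts the definition of $r$.

None of $a,b,c$ is a non-negative combination of the other two. For if
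$a=\beta b+\gamma c$ with $\beta,\gamma\ge0$, then $\beta+\gamma\ge1$ by the
triangle inequality, and Lemma \ref{cap} gives $a,b,c\in a'+K$, contrary to
$r>1$. Also, no two of them are opposite, since $2r>2$. So the coefficients of
a non-trivial linear dependence among $a,b,c$ are non-zero and of one sign, and
the origin is interior to the triangle.

Consequently any $x\in rK$ is a non-negative combination of two vertices, say
$x=\beta b+\gamma c$. If $\beta+\gamma\le1$, then $x$ is in the triangle, which
is covered. Otherwise $x\in a'+K$ by Lemma \ref{cap}.
\end{proof}

\section{Results for Euclidean disks}\label{sec:disks}

Theorem \ref{disks} is proved in \cite{JMS} for compact sets of centres, and
with covering disks of diameter strictly less than $1$. We obtain this version
too. The hexagon in the first case below is due to P\'al \cite{Pal}, and its
division into three pentagons is classical (see Gale \cite{Gale}). We include
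both arguments.

\begin{theoremp}[Theorem \ref{disks}, for compact sets]
Let $X_1,\ldots,X_k$, $k\ge2$, be non-empty compact sets in the Euclidean
plane, with $|x-y|\le1$ whenever $x\in X_i$, $y\in X_j$ and $i\ne j$. Then, for
some $m$, three disks of diameter $9\sqrt3/16<1$ cover $\bigcup_{i\neq m}X_i$.
\end{theoremp}

\begin{proof}
Apply Lemma \ref{narrow} to all functionals of norm $1$. The resulting set $Y$
has width at most $d$ in every direction, and at most $2-d$ in one direction.

\medskip\noindent\textbf{Case 1.} $d\le 9/8$.
For a unit vector $u$, let $\mu(u)$ be the average of the maximum and the
minimum of $\langle u,\cdot\rangle$ on $Y$. The function $\mu$ is continuous
and odd. Rotating three unit vectors with $u_1+u_2+u_3=0$ through a half-turn,
we find a position in which $\mu(u_1)+\mu(u_2)+\mu(u_3)=0$. The three lines
$\langle u_i,x\rangle=\mu(u_i)$ are then concurrent, and $Y$ is within distance
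$d/2$ of each. Thus $Y$ lies in a regular hexagon of width $d$.

Join the centre of the hexagon to the midpoints of three alternate sides. This
gives three congruent pentagons, with vertices
\[
(0,0),\qquad \Bigl(\pm\frac{\sqrt3\,d}{4},\frac d4\Bigr),\qquad
\Bigl(\pm\frac{d}{2\sqrt3},\frac d2\Bigr)
\]
in suitable coordinates. The squared distances of these points from $(0,d/4)$
are $d^2/16$, $3d^2/16$ and $7d^2/48$. So each pentagon lies in a disk of
diameter $\sqrt3\,d/2\le9\sqrt3/16$.

\medskip\noindent\textbf{Case 2.} $9/8\le d\le2$.
The set $Y$ lies in a $(2-d)\times d$ rectangle. Cut it into three
$(2-d)\times\frac d3$ rectangles. Their squared diagonal $(2-d)^2+d^2/9$ is
convex in $d$, and equals $29/32$ at $d=9/8$ and $4/9$ at $d=2$. Both values
are less than $243/256=(9\sqrt3/16)^2$.
\end{proof}

\section{Proof of Theorem \ref{triangles}}\label{sec:triangles}

Identify the plane with $\{z\in\R^3:z_1+z_2+z_3=0\}$ by a linear map under
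which the translates of $-T$ become the sets
\[
\Delta(c_1,c_2,c_3)=\{z: z_1\ge c_1,\ z_2\ge c_2,\ z_3\ge c_3\}
\]
with $c_1+c_2+c_3=-1$. If $c_1+c_2+c_3\ge-1$, then $\Delta(c_1,c_2,c_3)$ is
contained in such a translate. We need one covering lemma.

\begin{lemma}\label{cover}
Let $h_1,h_2,h_3$ be the widths of a non-empty compact set $Y$ with respect to
$z_1,z_2,z_3$. If $2h_1+h_2+h_3\le4$, then three translates of $-T$ cover $Y$.
\end{lemma}

We first deduce the theorem.

\begin{proof}[Proof of Theorem \ref{triangles}]
Each coordinate has width $1$ on $T$, so $x-y\in T-T$ implies $|x_l-y_l|\le1$
for $l=1,2,3$. Apply Lemma \ref{narrow} with $\Phi=\{z_1,z_2,z_3\}$. After
renumbering the coordinates, $Y=\bigcup_{i\neq m}X_i$ has $h_1\le2-d$ and
$h_2,h_3\le d$. Hence $2h_1+h_2+h_3\le4$, and Lemma \ref{cover} applies.
\end{proof}

\begin{proof}[Proof of Lemma \ref{cover}]
Let $a_l$ and $b_l$ be the minimum and the maximum of $z_l$ on $Y$, and put
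\[
s=\frac{1+a_2-b_1-b_3}{2},\qquad t=\frac{1+a_3-b_1-b_2}{2}.
\]
Consider the three sets
\[
\Delta(a_1,\,s,\,t),\qquad
\Delta(-s-b_3,\,a_2,\,-s-b_1),\qquad
\Delta(-t-b_2,\,-t-b_1,\,a_3).
\]
Their parameters add up to $1-\frac12(2h_1+h_2+h_3)\ge-1$, to $-1$ and to $-1$,
respectively. So each set lies in a translate of $-T$.

Let $z\in Y$. If $z_2\ge s$ and $z_3\ge t$, then $z$ is in the first set. If
$z_2<s$, then $z_1=-z_2-z_3>-s-b_3$ and $z_3=-z_2-z_1>-s-b_1$, so $z$ is in the
second. In the same way, if $z_3<t$, then $z$ is in the third.
\end{proof}

\end{document}
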